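# A SHORT CONSISTENCY PROOF FOR QUANTILE ESTIMATION WITH ADAPTIVE IMPORTANCE SAMPLING

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the theorem of Egloff and Leippold [*Ann. Statist.* **38** (2010) 1244–1278] that suitably normalized quantile estimators with adaptive importance sampling converge even when the quantile is not unique. The proof combines one calculus inequality with the almost sure boundedness of a positive supermartingale. It keeps the original constants and drops several hypotheses. A two-point example shows how the variances in the original statement must be read.

**1. Introduction.** We revisit the consistency of quantile estimators built from adaptively weighted samples. In adaptive importance sampling, each observation is drawn from a density chosen in light of the earlier ones, and a likelihood ratio corrects for that choice. The weighted observations are dependent, but their centered sums are martingales.

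For a distribution function $F$ and a level $\alpha\in(0,1)$, the lower and upper quantiles are

$$q_\alpha=\inf\{y\mid F(y)\ge\alpha\},\qquad q^\alpha=\sup\{y\mid F(y)\le\alpha\}.$$

When they agree, consistency follows from a law of large numbers. When they differ, the sample quantile keeps crossing the gap between them. For i.i.d. samples, Feldman and Tucker [6] removed this oscillation by lowering the rank of the order statistic by a multiple of $\sqrt{n\log\log n}$. The main theorem of Egloff and Leippold [5, Theorem 4.2] carries this remedy over to adaptive importance sampling, with explicit constants.¹

The difficulty lies in bounding a martingale with unbounded increments on the scale of the iterated logarithm, with the sharp constant. In [5], this is done by verifying the hypotheses of a limit theorem of Hall and Heyde [7, Corollary 4.2], which rests on the Skorokhod embedding. The verification requires fourth moments, a strong law for the quadratic variation, and tail estimates for the number of restarts of the tuning algorithm.

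We obtain the bound directly from the inequality

$$x-|x|^r\le\log(1+x+x^2/2),\qquad x\in\mathbb R,\quad 2<r\le3. \tag{1.1}$$

Its right-hand side generates a positive supermartingale, and on the left the term $|x|^r$ is negligible along almost every path. Since (1.1) holds on the whole line, the increments need not be truncated or shown to be small. No embedding, stopping argument or strong law for squares is used.

The ingredients have a history. The martingale bound itself is not new; results of this kind go back to Stout [14]. The closest argument we know is that of Shafer and Vovk [13, Chapter 5], continued by Miyabe and Takemura [12]. They use products of factors $1+x+(1+\delta)x^2/2$, which dominate $e^x$ for small $x$, and so must control the size of the increments separately. The supermartingale we use comes from Catoni [2] and, in sequential form, from Wang and Ramdas [15], who apply it to robust estimators of a mean. An analogue of (1.1) for $\log(1+x)$ and $r\le2$ is Lemma 3.9 of de la Peña, Klass and Lai [4]. Combining supermartingales over a geometric grid of parameters is also classical; see [3, 10, 13]. Our contribution is the short route through these devices that (1.1) permits. The final passage to quantiles is a condensed form of the argument in [5, 6].

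Section 2 fixes the notation, and Section 3 recalls the underlying martingale. Section 4 states the results and compares them with those of [5]. Section 5 contains the example. The theorems are proved in Section 6.

¹ For adaptive estimation of means, see Arouna [1] and Lapeyre and Lelong [11]; the latter already work with moment bounds that are only local in the parameter. He, Jiang, Lam and Fu [9] prove consistency and asymptotic normality for related quantile estimators.

**2. Setup and notation.** Let $\varphi_\theta(x)$ be a jointly measurable family of probability densities on a measure space $\mathcal X$, indexed by a metric space $\Theta$. We write $\mathbb E_\theta$ for the expectation when $X$ has density $\varphi_\theta$. The reference density is $\varphi_{\theta_0}$, and each $\varphi_\theta$ is positive almost everywhere on $\{\varphi_{\theta_0}>0\}$. The likelihood ratio $w_x(\theta)=\varphi_{\theta_0}(x)/\varphi_\theta(x)$ then satisfies

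$$\mathbb E_\theta[w_X(\theta)g(X)]=\mathbb E_{\theta_0}[g(X)]\qquad\text{for measurable } g\ge0. \tag{2.1}$$

For measurable $f:\mathcal X\to[0,1]$ and $p\ge1$, put

$$\mu(f)=\mathbb E_{\theta_0}[f(X)],\qquad m_p(\theta)=\mathbb E_{\theta_0}[w_X(\theta)^p],$$

$$\sigma_f^2(\theta)=\operatorname{Var}_\theta[w_X(\theta)f(X)]=\mathbb E_{\theta_0}[w_X(\theta)f(X)^2]-\mu(f)^2. \tag{2.2}$$

Throughout, $\phi(t)=\sqrt{2t\log\log t}$ for $t>e$. For every $c>0$ we have $\phi(cn)\sim\sqrt c\,\phi(n)$.

**3. Review: The martingale of adaptive importance sampling.** Let the parameters $\theta_n$ and the samples $X_n$ be adapted to a filtration $(\mathcal F_n)_{n\ge0}$. Given $\mathcal F_{n-1}$, the sample $X_n$ has density $\varphi_{\theta_{n-1}}$. Set

$$w_n=w_{X_n}(\theta_{n-1}),\qquad S_n(f)=\sum_{i=1}^n w_if(X_i),\qquad \bar\sigma_f^2=\limsup_{n\to\infty}\sigma_f^2(\theta_n).$$

LEMMA 3.1. *For measurable $f:\mathcal X\to[0,1]$, the variables $\xi_n=w_nf(X_n)-\mu(f)$ are martingale differences. For $p\ge1$ and $0<r\le p+1$,*

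$$\mathbb E[\xi_n^2\mid\mathcal F_{n-1}]=\sigma_f^2(\theta_{n-1}),\qquad \mathbb E[|\xi_n|^r\mid\mathcal F_{n-1}]\le1+m_p(\theta_{n-1}).$$

PROOF. The conditional mean and variance are given by (2.1) and (2.2). Since $|\xi_n|\le\max(1,w_n)$, we have $|\xi_n|^r\le1+w_n^{p+1}$. By (2.1), the conditional mean of $w_n^{p+1}$ is $m_p(\theta_{n-1})$. □

**4. Consistency of the adaptive quantile estimators.** We first state the consistency theorems, and then the martingale bound on which they depend.

4.1. *Quantile estimation.* Let $\Psi:\mathcal X\to\mathbb R$ be measurable, and put $f_y=\mathbf 1_{\{\Psi\le y\}}$. The distribution function of interest is $F(y)=\mu(f_y)$. For a normalization $\nu:\mathbb N\to(0,\infty)$, the three weighted empirical distribution functions of [5] are

$$F_{n,w,\nu}(y)=\frac{S_n(f_y)}{\nu(n)S_n(1)},\qquad F^r_{n,w,\nu}(y)=1-\frac{S_n(1-f_y)}{\nu(n)},\qquad F^l_{n,w,\nu}(y)=\frac{S_n(f_y)}{\nu(n)}.$$

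Each is nondecreasing in $y$. Applying $G\mapsto\inf\{y\mid G(y)\ge\alpha\}$ to them gives the estimators $q_{n,w,\nu}(\alpha)$, $q^r_{n,w,\nu}(\alpha)$ and $q^l_{n,w,\nu}(\alpha)$.

ASSUMPTION 4.1. Almost surely, $\theta_n\to\theta^*\in\Theta$. There are $p^*>1$ and $W\ge0$ with $\mathbb E_{\theta_0}[W(X)^{p^*}]<\infty$ such that, for each compact $\mathcal K\subset\Theta$ and some constant $C_{\mathcal K}$,

$$w_x(\theta)\le C_{\mathcal K}W(x)\qquad\text{for all }\theta\in\mathcal K. \tag{4.1}$$

A unique quantile needs no correction.

THEOREM 4.1. *Let Assumption 4.1 hold, and let $F(y)>\alpha$ for all $y>q_\alpha$. Then $q_{n,w,\nu}(\alpha)$ with $\nu(n)=1$, and $q^r_{n,w,\nu}(\alpha)$ and $q^l_{n,w,\nu}(\alpha)$ with $\nu(n)=n$, converge to $q_\alpha$ almost surely.*

The main theorem places no restriction on $F$.

THEOREM 4.2. *Let Assumption 4.1 hold and let $\eta>0$. Let $v,v_\alpha^l,v_\alpha^r$ be positive constants such that, almost surely,*

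$$\bar\sigma_1^2\le v,\qquad \bar\sigma^2_{f_{q_\alpha}}\le v_\alpha^l,\qquad \bar\sigma^2_{1-f_{q_\alpha}}\le v^r_\alpha. \tag{4.2}$$

(i) *If $\nu(n)\to1$ and, for all large $n$,*

$$\nu(n)\le\frac{n-\frac{1+\eta}{\alpha}\phi(nv_\alpha^l)}{n+(1+\eta)\phi(nv)}, \tag{4.3}$$

*then $q_{n,w,\nu}(\alpha)\to q_\alpha$ almost surely.*

(ii) *If $\nu(n)/n\to1$ and, for all large $n$,*

$$\nu(n)\ge n+\frac{1+\eta}{1-\alpha}\phi(nv_\alpha^r), \tag{4.4}$$

*then $q^r_{n,w,\nu}(\alpha)\to q_\alpha$ almost surely.*

(iii) *If $\nu(n)/n\to1$ and, for all large $n$,*

$$\nu(n)\le n-\frac{1+\eta}{\alpha}\phi(nv_\alpha^l), \tag{4.5}$$

*then $q^l_{n,w,\nu}(\alpha)\to q_\alpha$ almost surely.*

Each part uses only the constants that appear in it. In [5], the constants are the variances at the limit parameter, and this is a special case.

COROLLARY 4.1. *Let Assumption 4.1 hold, and let $\theta\mapsto w_x(\theta)$ be continuous at $\theta^*$ for almost every $x$. Then Theorem 4.2 applies with*²

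$$v=\sigma_1^2(\theta^*),\qquad v_\alpha^l=\sigma^2_{f_{q_\alpha}}(\theta^*),\qquad v_\alpha^r=\sigma^2_{1-f_{q_\alpha}}(\theta^*).$$

² These variances are understood to be positive, as they must be for the iterated logarithms in [5] to be defined. If $v=0<v_\alpha^l$ and one reads $\phi(0)=0$, part (i) still holds: condition (4.3) then implies the same condition with $\eta/2$ and a small positive $v$.

4.2. *Comparison with the original statement.* Assumption 4.1 retains only conditions (4.31) and (4.33) of [5]. The tail bound on the number of restarts and the growth condition on the compact covering are not needed. The proof below covers every $p^*>1$, as the theorem in [5] asserts, whereas the moment condition (4.63) used to prove it there requires $p^*>3$.

Conditions (4.36), (4.38) and (4.40) of [5] consist of our (4.3), (4.4) and (4.5), each paired with an opposite bound. For some $k>0$ and $0<\gamma<1/2$, these bounds are, respectively,

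$$\nu(n)\ge\frac{n-kn^{1/2+\gamma}}{n-(1+\eta)\phi(nv)},\qquad \nu(n)\le n+kn^{1/2+\gamma},\qquad \nu(n)\ge n-kn^{1/2+\gamma}.$$

Each pair forces the limit that we assume for $\nu$. Corollary 4.1 therefore contains all three assertions of [5, Theorem 4.2], once two points in its wording are made precise.

First, [5, (4.35)] writes a single $v_\alpha$ for $v_\alpha^l$ and $v_\alpha^r$, although the two can differ. We use for each estimator the variance that the proof in [5] requires. When they are equal, our inequalities are the printed ones.

Second, continuity at $\theta^*$ is a hypothesis of [5, Theorem 4.4], on which the original proof relies, but it is not repeated in the consistency theorem. Our Theorem 4.2 dispenses with it through (4.2).

Section 5 shows that the printed statement fails if either point is ignored.

4.3. *An upper law of the iterated logarithm.* Only the upper half of the law of the iterated logarithm matters for consistency, so we do not reprove the lower half given in [5]. For martingale differences $\xi_i$, write

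$$M_n=\sum_{i=1}^n\xi_i,\qquad \langle M\rangle_n=\sum_{i=1}^n\mathbb E[\xi_i^2\mid\mathcal F_{i-1}].$$

Conditional expectations of nonnegative variables are taken in $[0,\infty]$, so the $\xi_i$ need only be integrable.

THEOREM 4.3. *Let $2<r\le3$, and suppose that $K_i=\mathbb E[|\xi_i|^r\mid\mathcal F_{i-1}]$ satisfies $\sup_iK_i<\infty$ almost surely. Then, almost surely,*

$$\limsup_{n\to\infty}\frac{|M_n|}{\phi(n)}\le\sigma,\qquad\text{where }\sigma^2=\limsup_{n\to\infty}\frac{\langle M\rangle_n}{n}.$$

COROLLARY 4.2. *Under Assumption 4.1, every measurable $f:\mathcal X\to[0,1]$ satisfies*

$$\limsup_{n\to\infty}\frac{|S_n(f)-n\mu(f)|}{\phi(n)}\le\bar\sigma_f<\infty\qquad\text{almost surely.}$$

**5. An example.** This section supports the two points of Section 4.2 and is not used in the proofs. Let $\mathcal X=\{0,1\}$ with the uniform reference density, and let $\Psi(x)=x$ and $\alpha=1/2$. Then $q_\alpha=0$ and $q^\alpha=1$.

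Suppose that every sample after the first is drawn independently with mass $3/4$ at $1$. For $i\ge2$, the variables $w_if_0(X_i)=2\cdot\mathbf 1_{\{X_i=0\}}$ are i.i.d. with mean $1/2$ and variance $3/4$. The Hartman–Wintner law [8] states that centered i.i.d. sums with variance $c$ have lower limit $-\sqrt c$ almost surely after division by $\phi(n)$. Hence

$$\liminf_{n\to\infty}\frac{S_n(f_0)-n/2}{\phi(n)}=-\frac{\sqrt3}{2}<-\frac34 .$$

Take $\nu(n)=n-\frac32\phi(n)$ for large $n$. Almost surely, $F^l_{n,w,\nu}(0)<1/2$ infinitely often, and thus $q^l_{n,w,\nu}(\alpha)\ge1$ infinitely often. Yet for large $n$ this $\nu$ satisfies [5, (4.40)] with $\eta=1/4$ and any $v_\alpha\in(0,1/4]$.

We realize this sampler in two ways. In both, the weights are bounded and there are no restarts, so all of [5, Assumption 4.1] holds.

(a) Let $\Theta=(1/5,4/5)$, $\varphi_\theta(1)=\theta$ and $\theta_0=1/2$, with $\theta_n=\theta^*=3/4$ for $n\ge1$. The right-tail variance at $\theta^*$ is $1/12$. It therefore cannot stand in for the left-tail variance.

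(b) Let $\Theta=\mathbb R$ and $\theta_0=\theta^*=0$, with $\varphi_\theta(1)=3/4$ for $\theta\ne0$ and $\theta_n=1/n$ for $n\ge1$. Both tail variances at $\theta^*$ equal $1/4$. Without continuity, the variances at $\theta^*$ therefore cannot stand in for (4.2).

**6. Proofs.** We begin with (1.1). The function $g(x)=x-\log(1+x+x^2/2)$ satisfies

$$g(0)=0,\qquad g'(x)=\frac{x^2}{1+(1+x)^2}\ge0.$$

Thus $g(x)\le0$ for $x\le0$. For $x\ge0$ we have $g'(x)\le\min(1,x^2)\le x^{r-1}$, so $g(x)\le x^r$. This proves (1.1).

6.1. *Proof of Theorem 4.3.* Since $\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]\le1+K_i$, the variable $\sigma$ is almost surely finite. By symmetry, it suffices to bound $M_n$ from above.

Fix $s\in(1,r/2)$. The series $\sum_i i^{-s}|\xi_i|^r/(1+K_i)$ has expectation at most $\sum_i i^{-s}<\infty$. As the $K_i$ are almost surely bounded, $R=\sum_i i^{-s}|\xi_i|^r$ is almost surely finite, and

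$$\sum_{i=1}^n|\xi_i|^r\le Rn^s\qquad\text{for all }n. \tag{6.1}$$

For $t>0$, define

$$L_n(t)=e^{-t^2\langle M\rangle_n/2}\prod_{i=1}^n\Bigl(1+t\xi_i+\frac{t^2\xi_i^2}{2}\Bigr),\qquad L_0(t)=1.$$

The $i$th factor of the product is positive and has conditional mean $1+u\le e^u$, where $u=t^2\mathbb E[\xi_i^2\mid\mathcal F_{i-1}]/2$. So $L_n(t)$ is a positive supermartingale. Then $\sum_{k\ge1}k^{-s}L_n(s^{-k})$ is also a positive supermartingale, with finite initial value, and its supremum $C$ over $n$ is almost surely finite. In particular, $L_n(s^{-k})\le Ck^s$.

Taking logarithms and using (1.1) and (6.1), we obtain, almost surely and for all $n,k\ge1$ at once,

$$M_n\le\frac{\log C+s\log k}{t}+\frac{t\langle M\rangle_n}{2}+Rt^{r-1}n^s,\qquad t=s^{-k}. \tag{6.2}$$

The rest is deterministic. Fix such an outcome and a number $b>\sigma$, and put $\tau_n=\phi(n)/(bn)$. For large $n$, choose $k\ge1$ with $\tau_n/s<s^{-k}\le\tau_n$. Since $\tau_n=n^{-1/2+o(1)}$, we have $k\sim\log n/(2\log s)$, and so

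$$\log k\sim\log\log n=\frac{\phi(n)^2}{2n}.$$

For large $n$ we also have $\langle M\rangle_n\le b^2n$. The three terms in (6.2) are then at most

$$(s^2+o(1))\frac{b\,\phi(n)}2,\qquad \frac{b\,\phi(n)}2,\qquad n^{s-(r-1)/2+o(1)},$$

respectively. The last is $o(\sqrt n)$ because $s<r/2$. Therefore $\limsup_n M_n/\phi(n)\le(s^2+1)b/2$. Let $b\downarrow\sigma$, and then let $s\downarrow1$ along a sequence. □

6.2. *Proof of the corollaries.* Along almost every path, $\mathcal K=\{\theta^*,\theta_0,\theta_1,\dots\}$ is compact, so (4.1) gives

$$\sup_n m_{p^*}(\theta_n)\le C_{\mathcal K}^{p^*}\,\mathbb E_{\theta_0}[W(X)^{p^*}]<\infty.$$

By Lemma 3.1, the variances $\sigma_f^2(\theta_n)$ are bounded along the path, and Theorem 4.3 applies with $r=\min(3,p^*+1)$. Since $\langle M\rangle_n/n$ is the average of $\sigma_f^2(\theta_0),\dots,\sigma_f^2(\theta_{n-1})$, we have $\sigma\le\bar\sigma_f<\infty$. This proves Corollary 4.2.

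Under the continuity hypothesis of Corollary 4.1, dominated convergence in (2.2), with majorant $C_{\mathcal K}W$, gives $\sigma_f^2(\theta_n)\to\sigma_f^2(\theta^*)$. The stated constants thus satisfy (4.2). □

6.3. *Proof of Theorem 4.2.* Let $G_n$ be any one of the three weighted distribution functions, and let $\hat q_n$ be its estimator. Corollary 4.2 implies $S_n(f)/n\to\mu(f)$ almost surely. Together with the limit assumed for $\nu$, this shows that, almost surely,

$$G_n(y)\to F(y)\qquad\text{for every rational }y. \tag{6.3}$$

For rational $y<q_\alpha$ we have $F(y)<\alpha$, so eventually $G_n(y)<\alpha$ and $\hat q_n\ge y$. Hence $\liminf_n\hat q_n\ge q_\alpha$.

It remains to show that $G_n(q_\alpha)\ge\alpha$ eventually, since this gives $\hat q_n\le q_\alpha$. Write $f=f_{q_\alpha}$, and note that $\mu(f)=F(q_\alpha)\ge\alpha$. By Corollary 4.2 and (4.2), almost surely and for all large $n$,

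$$\begin{aligned}
0<S_n(1)&\le n+(1+\eta)\phi(nv),\\
S_n(1-f)&\le n(1-\alpha)+(1+\eta)\phi(nv_\alpha^r),\\
S_n(f)&\ge n\alpha-(1+\eta)\phi(nv_\alpha^l).
\end{aligned}$$

Under (4.3), the first and third lines give $S_n(f)\ge\alpha\nu(n)S_n(1)$. Under (4.4), the second gives $S_n(1-f)\le(1-\alpha)\nu(n)$. Under (4.5), the third gives $S_n(f)\ge\alpha\nu(n)$. In each case, this is the inequality $G_n(q_\alpha)\ge\alpha$. □

6.4. *Proof of Theorem 4.1.* The derivation of (6.3) and of $\liminf_n\hat q_n\ge q_\alpha$ used only Assumption 4.1 and the limit of $\nu$, so both hold here. For rational $y>q_\alpha$ we now have $F(y)>\alpha$, so eventually $G_n(y)>\alpha$ and $\hat q_n\le y$. Hence $\limsup_n\hat q_n\le q_\alpha$. □
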